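# Tight State-Change Bounds for Moment Estimation and Heavy Hitters

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed $p>1$, we show that $(1\pm\varepsilon)$-approximating the moment $F_p$ of an insertion-only stream of known length takes $\Theta(n^{1-1/p}\varepsilon^{-\max\{1,2/p\}})$ state changes. The algorithm attaining this also uses optimal space, up to logarithmic factors. If the length $m$ is unknown, an extra factor $\Theta(\log(2+m/n))$ is necessary and sufficient. These bounds hold, up to logarithmic factors at the endpoint, for all small $\varepsilon$ at which sublinear space is possible. We also remove the $\mathrm{poly}(\log\log n)$ factor from the best known bound for $\ell_p$ heavy hitters, which makes that bound tight.

## 1. Introduction

A stream of $m$ items from $[n]$ defines a frequency vector $f$ and a moment $F_p=\|f\|_p^p$. An update causes a *state change* if the memory contents after it differ from those before it [JWZ].

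Our algorithms make one pass and use fresh random bits, with no free clock or random oracle. They know an upper bound $M\ge m$, which fixes the word size. Our lower bounds allow unlimited memory, a free clock and free read-only randomness.

Throughout, $p>1$ is fixed, and constants (including those in $\lesssim$) may depend on $p$. Put
$$s=\min\{p,2\},\qquad L=\log(2nM/\varepsilon).$$
The notation $\tilde O$ hides powers of $L$. Let $\Lambda=1$ if $m$ is known within a constant factor, and $\Lambda=\log(2+m/n)$ otherwise.

### Previous results

Jayaram, Woodruff and Zhou [JWZ] approximate $F_p$ with $n^{1-1/p}\,\mathrm{poly}(L,1/\varepsilon)$ state changes and $\tilde O(n^{1-s/p}\varepsilon^{-4-4p})$ bits. Their basic sampling step alone costs order $n^{1-1/p}\varepsilon^{-2}\log^4(nm)$ changes. They prove a lower bound of $\Omega(n^{1-1/p})$ changes. They obtain the same upper bounds for estimating all frequencies within $\varepsilon\|f\|_p$.

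Swartworth and Woodruff [SW] improved the bound for finding heavy hitters to
$$O\big(n^{1-1/p}\varepsilon^{-1}\log(1/\varepsilon)\,\mathrm{poly}(\log\log n)\big)$$
changes. They use $\tilde O(\varepsilon^{-p})$ space for $p\le2$, with an additional $n^{1-2/p}$ dependence for $p>2$. They also give a lower bound that matches up to $\log\log n$ factors. (These statements are taken from a summary of [SW], whose full text I have not seen.)

Regardless of state changes, $F_p$ estimation needs $\Omega(n^{1-s/p}\varepsilon^{-2})$ bits in the sublinear range [W, WZ].

### New results

Define
$$W=n^{1-1/p}\varepsilon^{-2/s},\qquad S=n^{1-s/p}\varepsilon^{-2}.$$

**Theorem 1 (moments).** For $0<\varepsilon<1$, there is an algorithm that outputs $(1\pm\varepsilon)F_p$ with probability at least $0.9$. It uses $O(SL^5)$ bits and makes $O(\Lambda W+SL^3)$ state changes in expectation.

**Theorem 2 (matching lower bound).** Let $n$ be large, $m\ge2n$, and $n^{-s/(2p)}\le\varepsilon\le\varepsilon_0(p)$. Every algorithm that outputs $(1\pm\varepsilon)F_p$ with probability at least $2/3$ makes $\Omega(\Lambda W)$ expected state changes on some stream of length $m$.

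We have $W/S=(n/S)^{1-1/s}$. So the two bounds agree up to a constant whenever $S\le n/L^{3s/(s-1)}$. For example, $F_2$ with known length takes $\Theta(\sqrt n/\varepsilon)$ changes, and the space falls from the $\tilde O(\varepsilon^{-12})$ of [JWZ] to $\tilde O(\varepsilon^{-2})$.

**Theorem 3 (heavy hitters).** Put $W'=n^{1-1/p}\varepsilon^{-1}\log(2/\varepsilon)$. Using $\tilde O(n^{1-s/p}\varepsilon^{-s})$ bits, one can output either of the following with probability at least $2/3$.

(a) A list containing every $i$ with $f_i\ge\varepsilon\|f\|_p$ and no $i$ with $f_i\le\varepsilon\|f\|_p/2$. This takes $O(\Lambda W'+n^{1-s/p}L^3)$ expected changes.

(b) A vector $\hat f$ with $\|\hat f-f\|_\infty\le\varepsilon\|f\|_p$. This takes $O(\Lambda W')+\tilde O(S)$ expected changes.

The additive term in (a) is negligible when $L=n^{o(1)}$. Section 6.3 proves an $\Omega(W')$ lower bound, so that tightness can be checked here. In view of [SW], I claim no novelty for that lower bound.

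### Approach and credit

As in [AMS] and in sample-and-hold [EV], we sample positions and count later occurrences of their items. As in [JWZ], samples compete for memory only with samples of comparable age. There are three further ingredients.

1. The competition is priority sampling [DLT, T] on a binary tree over time. This makes deletion exactly unbiased, so no level sets or hashing are needed.
2. An order-statistic counter (compare [BJKST]) with a randomized cutoff (compare [RG]) estimates powers of counts. It needs only a constant number of changes at typical frequencies.
3. A second, independent sample raises the sampling rate of frequent items, which controls their variance.

## 2. A counter with few changes

Put $\alpha=p-1$, $\beta=s-1\in(0,1]$ and $k=\lceil2p\rceil$. The counter has a parameter $d\ge1$.

At creation its count is $r=1$. It draws a cutoff $\Theta=U^{-1/\alpha}/d$, where $U$ is uniform on $(0,1)$, and it draws $k$ uniform *labels* in $(0,1)$. Each increment draws one more label. The counter stores only $\Theta$ and the $k$ smallest labels that are at most $\Theta$ (all of them, if there are fewer than $k$).

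Let $\xi$ be the $k$-th smallest of all $r+k-1$ labels. Define
$$R(r)=\max\{d,1/\xi\},\qquad Y(r)=\frac{p\,\Gamma(k)}{\Gamma(k-\alpha)}\,R(r)^\alpha\,\mathbf 1[\xi\le\Theta].$$
Both can be read from the stored state, because $\xi>\Theta$ implies $R=d$. Let $w(r)$ be the number of increments that have changed the state.

**Lemma 4.** For $r\ge1$:

(a) $\mathbb EY(r)=pr^{p-1}(1+O(1/r))$ and $\mathbb EY(r)^2\lesssim(r+d)^{2p-2}$.

(b) $\mathbb ER(r)^\beta\lesssim(r+d)^\beta$ and $\mathbb ER(r)^{-\beta}\lesssim r^{-\beta}$.

(c) $\sum_{r\ge1}\Pr[R(r)<x]\lesssim x$ for all $x>0$.

(d) $\mathbb E(1+w(r))^2\lesssim\min\{\log^2(2+r),\,(1+r/d)^\beta\}$.

*Proof.* The variable $\xi$ has distribution $\mathrm{Beta}(k,r)$. Hence, for fixed real $z<k$,
$$\mathbb E\xi^{-z}=\frac{\Gamma(k-z)\,\Gamma(k+r)}{\Gamma(k)\,\Gamma(k+r-z)}=\frac{\Gamma(k-z)}{\Gamma(k)}\,r^z(1+O(1/r)).$$
Also $\Pr[\Theta\ge\xi\mid\xi]=\min\{1,(\xi d)^{-\alpha}\}$, so $\mathbb E[R^\alpha\mathbf 1[\xi\le\Theta]\mid\xi]=\xi^{-\alpha}$. Together with $1/\xi\le R\le d+1/\xi$, this gives (a) and (b).

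For (c), sum the bound $\Pr[R(r)<x]\le\min\{1,x^2\mathbb E\xi^2\}\lesssim\min\{1,x^2/r^2\}$.

For (d), let $P\le kr$ be the number of labels that are at most $\Theta$. Given $\Theta$ and $P$, these labels are i.i.d., so their sequential ranks are independent. The $j$-th is stored on arrival with probability $\min\{1,k/j\}$. Therefore
$$\mathbb E[(1+w)^2\mid\Theta,P]\lesssim\log^2(2+P),$$
which gives the first bound. For the second, use $\log^2(2+P)\lesssim(1+P)^{\beta/2}$. By Jensen's inequality and $\Theta d\ge1$,
$$\mathbb E(1+P)^{\beta/2}\le\mathbb E(1+kr\Theta)^{\beta/2}\lesssim(1+r/d)^{\beta/2}\,\mathbb E(\Theta d)^{\beta/2}.$$
The last expectation equals $\mathbb EU^{-\beta/(2\alpha)}\le2$. ∎

## 3. Priority sampling on a tree

### 3.1 Parameters

Let $\eta\le1$ and $B\ge1/\eta$ be powers of two, chosen later. Treat every update as $B$ consecutive copies. Counting state changes per copy can only overcount.

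In Sections 3–5, $f$ and $a_1,\dots,a_{m'}$ refer to this expanded stream, where $m'=Bm$. Sums over items range over the support of $f$. We take $L=\lceil\log_2(nBM)\rceil+10$, which will agree with the earlier $L$ up to a constant factor.

An *instance* has a guess $G$, a power of two in $[B,4BM]$, and the parameters
$$\nu=\min\{n,(G/B)^p\},\qquad d=G/\nu^{1/p},\qquad T=\eta G,$$
$$W_G=\frac{\nu d}{T}=\frac{\nu^{1-1/p}}{\eta},\qquad S_G=\frac{\nu d^s}{T^s}=\frac{\nu^{1-s/p}}{\eta^s},\qquad K=\lceil C_0L^2S_G\rceil .$$
Here $C_0$ is a large constant. Note that $d,T,S_G\ge1$.

Call $G$ *valid* if $\|f\|_p\le G$. In that case the support has size at most $\nu$, and the Minkowski and Hölder inequalities give
$$\sum_i(f_i+d)^z\le(2G)^z\quad(z\ge p),\qquad\qquad \sum_i(f_i+d)^s\le2^s\nu d^s.\tag{1}$$
We also use, for integers $0\le x\le m'$,
$$\sum_{j=1}^x j^{-\beta}\le x^{1-\beta}\sum_{j=1}^x\frac1j\le Lx^{2-s}.\tag{2}$$

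### 3.2 Tables

After each position a *tick* occurs independently with probability $1/T$. The instance stores the number of ticks. Ticks cut the stream into numbered *leaves*.

A *node* is a union of leaves $j2^h+1,\dots,(j+1)2^h$, where $j,h\ge0$, whose last leaf has been closed by a tick. There are at most $2^L$ nodes, and each position lies in at most $L$ of them.

A *table with rates* $q_t\in(0,1]$ stores records and works as follows.

**At position $t$.** Increment the counters of all stored records of item $a_t$. Draw $u_t$ uniformly from $(0,1)$. If $u_t\le q_t$, create a record containing:

- $a_t$, $u_t$ and the current leaf number;
- a threshold $\pi_t$, initially $q_t$;
- two independent counters from Section 2, called *ranking* and *measuring*.

**When nodes close.** Process them from smallest to largest. For a position $t$ in a node $I$, let $r_I(t)$ be the number of occurrences of $a_t$ from $t$ to the end of $I$, inclusive. Its *score* is
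$$\sigma_I(t)=R_t(r_I(t))^\beta,$$
read from its ranking counter, and its *priority* is $u_t/\sigma_I(t)$.

Among the stored records created in $I$, keep the $K$ of smallest priority and delete the rest. Let $\tau_I$ be the $(K+1)$-st smallest priority among these records, or $\infty$ if there is none. For each kept record, set
$$\pi_t\leftarrow\min\{\pi_t,\ \tau_I\sigma_I(t)\}.$$

For the analysis, give every position its two counters, whether or not its record is created or kept. Scores and priorities are then defined for all positions. Given the ticks, they are independent across positions.

**Lemmas 5–8 are proved conditionally on arbitrary ticks.** Put
$$z_I=\frac eK\sum_{t\in I}\mathbb E\sigma_I(t).$$

**Lemma 5.** Let $\theta$ be the $K$-th smallest priority in a fixed subset of $I$, or $\infty$ if there is none. Then $\Pr[\theta\le x]\le(xz_I)^K$ and $\mathbb E[1/\theta]\le2z_I$. If $G$ is valid, then
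$$\sum_Iz_I\lesssim\frac{T^s}{C_0L}.\tag{3}$$

*Proof.* Position $t$ has priority at most $x$ with probability at most $x\,\mathbb E\sigma_I(t)$. A union bound over $K$-subsets gives
$$\Pr[\theta\le x]\le\frac{\big(x\sum_{t\in I}\mathbb E\sigma_I(t)\big)^K}{K!}\le(xz_I)^K.$$
Hence $\mathbb E[1/\theta]\le z_I+\int_{z_I}^\infty(z_I/y)^K\,dy\le2z_I$. Finally, Lemma 4(b) and (1) give
$$\sum_Iz_I\lesssim\frac LK\sum_if_i(f_i+d)^\beta\lesssim\frac{L\nu d^s}{K}\le\frac{T^s}{C_0L}.\qquad∎$$

Let $X_t=1/\pi_t$ if record $t$ is present at the end, and $X_t=0$ otherwise. The next lemma extends the conditioning argument of [DLT].

**Lemma 6.** For fixed rates, $\mathbb EX_t=1$, and $\mathbb E[X_tX_{t'}]=1$ for $t\ne t'$. Moreover,
$$\mathbb EX_t^2\lesssim\frac1{q_t}+\sum_{I\ni t}z_I\,r_I(t)^{-\beta}.$$

*Proof.* Let $A$ be a set of one or two positions. Fix all counters and all $u_v$ with $v\notin A$. Consider the *reference run* in which $u_t=0$ for $t\in A$. These records survive, since $K\ge2$. Write $\tau_I^0$ and $\pi_t^0$ for the values in that run.

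We claim that, apart from null events, all of $A$ survives in the actual run exactly when $u_t<\pi_t^0$ for all $t\in A$, and that then $\pi_t=\pi_t^0$.

Creating record $t$ requires $u_t\le q_t$. Suppose the two runs hold the same positions just before node $I$ is processed. The value $\tau_I^0$ is the $(K+1-|A\cap I|)$-th smallest priority among the competitors outside $A$. So all of $A\cap I$ is kept exactly when $u_t<\tau_I^0\sigma_I(t)$ for every $t\in A\cap I$. In that case both runs keep the same positions and $\tau_I=\tau_I^0$. The claim follows by induction.

Consequently
$$\prod_{t\in A}X_t=\prod_{t\in A}\frac{\mathbf 1[u_t<\pi_t^0]}{\pi_t^0},$$
which has expectation $1$.

For $A=\{t\}$ we also get
$$\mathbb EX_t^2=\mathbb E\frac1{\pi_t^0}\le\frac1{q_t}+\sum_{I\ni t}\mathbb E\frac1{\tau_I^0\,\sigma_I(t)}.$$
Here $\tau_I^0$ is at least the $K$-th smallest priority in $I\setminus\{t\}$, and that quantity is independent of $\sigma_I(t)$. Apply Lemmas 5 and 4(b). ∎

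### 3.3 The pilot table

The *pilot* is a table with constant rate $1/T$. Let $N_t$ be the number of pilot records of item $a_t$ just before position $t$.

Call $t$ *safe* if, in the pilot, $u_t\le1/T$ and $\sigma_I(t)\ge2z_I/T$ for every node $I\ni t$. These events are independent across positions.

**Lemma 7.** Let $G$ be valid.

(a) With probability at least $1-2^{L-K}$, no safe record is ever deleted.

(b) The expected number of safe positions among the first $j$ occurrences of an item is at least $j/T-1$.

(c) If $t$ is the $j$-th occurrence of its item, then $\mathbb EN_t\le j/T$. If also $j\ge4T$, then
$$\Pr[N_t<j/(4T)]\le e^{-j/(16T)}+2^{L-K}.$$

*Proof.* (a) A safe position has priority at most $1/(2z_I)$ at node $I$. By Lemma 5, the probability that $K$ positions of $I$ have such a priority is at most $2^{-K}$. Take a union bound over nodes.

(b) Within a node, the occurrences of one item have distinct values of $r_I(t)$. By Lemma 4(c), the expected number of its occurrences that violate some score condition is
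$$\lesssim\sum_I(2z_I/T)^{1/\beta}\le\Big(\sum_I2z_I/T\Big)^{1/\beta}\lesssim C_0^{-1/\beta}\,T.$$
We used $1/\beta\ge1$ and (3). For large $C_0$ this number is at most $T$. The scores are independent of the $u_t$, so (b) follows.

(c) The bound on $\mathbb EN_t$ holds even without deletions. For $j\ge4T$, the number of earlier safe occurrences has mean at least $j/T-2\ge j/(2T)$. Apply the Chernoff bound and (a). ∎

## 4. Proof of Theorem 1

### 4.1 The estimator

An instance runs the pilot and a second table, the *worker*. The worker shares the ticks but otherwise uses independent randomness. Its rates are
$$q_t=\min\Big\{1,\ \frac{1+LN_t^\beta}{T}\Big\}.$$
The estimate is
$$Z=\sum_tX_tY_t,$$
where $X_t$ is the worker's weight and $Y_t$ is the final reading of the measuring counter of its position $t$. Only stored records contribute to this sum.

**Lemma 8.** For every guess, $\mathbb EZ=(1+O(1/B))F_p$. For a valid guess,
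$$\operatorname{Var}Z\lesssim(1/B+\eta^s)\,G^{2p}.$$

*Proof.* Lemma 6 applies after conditioning on the pilot. The $Y_t$ are independent of each other and of the weights. By Lemma 4(a),
$$\mathbb EZ=\sum_i\sum_{r=1}^{f_i}pr^{p-1}(1+O(1/r))=\sum_i\big(f_i^p+O(f_i^{p-1})\big).$$
Every nonzero frequency is at least $B$, which proves the first claim.

By Lemma 6 the terms $X_tY_t$ are uncorrelated. Hence
$$\operatorname{Var}Z\lesssim\sum_i(f_i+d)^{2p-2}\sum_{t:a_t=i}\mathbb EX_t^2.\tag{4}$$

Fix an item $i$, and let $t$ be its $j$-th occurrence. We always have $1/q_t\le T$. For $j\ge4T$, Lemma 7(c) gives
$$\mathbb E\frac1{q_t}\le1+T\Big(e^{-j/(16T)}+2^{L-K}+\frac{(4T/j)^\beta}{L}\Big).$$
Sum over $j$, using (2), $f_i2^{L-K}\le1$, and $T\min\{f_i,T\}\le T^sf_i^{2-s}$. This gives
$$\sum_{t:a_t=i}\mathbb E\frac1{q_t}\lesssim f_i+T^sf_i^{2-s}.$$
The other term of Lemma 6 is bounded by (2) and (3):
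$$\sum_Iz_I\sum_{t\in I:\,a_t=i}r_I(t)^{-\beta}\le Lf_i^{2-s}\sum_Iz_I\lesssim T^sf_i^{2-s}.$$
Substitute both bounds into (4). Since $2p-1\ge p$ and $2p-s\ge p$, (1) gives
$$\operatorname{Var}Z\lesssim G^{2p-1}+T^sG^{2p-s}\le(1/B+\eta^s)\,G^{2p}.\qquad∎$$

### 4.2 Budgets

Call a record *basic* if $u_t\le1/T$, and *extra* otherwise. Each record stores the number $w$ of changes to its counters so far. The sums below range over all records ever created, with $w$ frozen at deletion.

Let $C_1$ be a large constant. An instance halts permanently, with output $0$, rather than violate any of these rules:

1. $\Phi:=\#\text{ticks}+\sum_{\text{basic}}(1+w)^2\le C_1W_G$.
2. $\sum_{\text{extra}}(1+w)\le C_1L^2S_G$.
3. Each table creates at most $K$ basic records in any one leaf.

Lemmas 5–8 describe the run without halting. The two runs agree unless a rule is violated.

Let $m_0\le m$ be a known lower bound on the length, with $m_0=1$ if nothing is known. Run an instance for every guess $G\ge Bm_0/n^{1-1/p}$. By Hölder's inequality, no valid guess is omitted.

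**Lemma 9.** A valid instance halts with probability $O(1/C_1)+2^{L-K}$. Together, the instances store $O(L^4n^{1-s/p}\eta^{-s})$ numbers. Their expected number of state changes is
$$O\big(\Lambda n^{1-1/p}\eta^{-1}+L^3n^{1-s/p}\eta^{-s}\big).$$

*Proof.* **Halting.** Consider a valid run without halting. The creation of a record is independent of its own counters. By Lemma 4(d) and (1),
$$\mathbb E\Phi\lesssim\frac1T\sum_if_i(1+f_i/d)^\beta\lesssim\frac{\nu d}T=W_G.$$
By Jensen's inequality and Lemma 7(c), the expected number of extra records is at most
$$\frac LT\sum_t\mathbb EN_t^\beta\le L\sum_i(f_i/T)^s\lesssim LS_G.$$
Each has $\mathbb E(1+w)\lesssim L$. Markov's inequality now handles rules 1 and 2.

For rule 3, fix a table and consider the steps that have a tick or a basic creation. Each such step has a tick with conditional probability at least $1/2$. So a given leaf violates the rule with probability at most $2^{-K}$. Take a union bound over leaves and the two tables.

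**Space.** The closed leaves are covered by at most $L$ maximal nodes, each holding at most $K$ records per table. Rules 2 and 3 bound the records in the open leaf by $O(K)$. There are $O(L)$ instances.

**State changes.** An instance changes state only at a tick, a creation, a counter change, or when it halts. Extra records and halting cost $O(L^2S_G)$ per instance, which gives the additive term.

Let $b$ be the number of ticks and basic records. Then $b\le\Phi\le C_1W_G$ and $\mathbb Eb\le3m'/T$. By Cauchy–Schwarz, ticks and basic records cause at most $\sqrt{b\Phi}$ changes. For any guess, valid or not, the expectation of this is
$$\lesssim\min\Big\{W_G,\ \sqrt{W_G\,m'/T}\Big\}.$$
Split the guesses into three groups.

- For $G\ge m'/n^{1-1/p}$, the second bound sums geometrically to $O(n^{1-1/p}/\eta)$.
- For $G\le Bn^{1/p}$, we have $W_G=(G/B)^{p-1}/\eta$. This also sums geometrically to $O(n^{1-1/p}/\eta)$.
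- There remain $O(\log(2+m/\max\{n,m_0\}))=O(\Lambda)$ guesses. Each costs $O(n^{1-1/p}/\eta)$. ∎

### 4.3 Selecting a guess

For a small constant $c$, round $(c\varepsilon)^{2/s}$ down to a power of two $\eta$, and round $(c\varepsilon)^{-2}$ up to a power of two $B$. Let $Z_G$ be the output of instance $G$. Return $Z_G$ for the largest $G$ with $Z_G\ge(G/4)^p$, or $0$ if there is none.

Halting can only decrease the output, so $\mathbb EZ_G\le2F_p$ for every guess. Choose a constant $A\ge2$ with $4^{p+1}A^{-p}\le0.01$. By Markov's inequality and a geometric sum, with probability at least $0.99$ no guess above $A\|f\|_p$ passes the test.

There are $O(1)$ guesses in $[\|f\|_p,A\|f\|_p]$, and all are valid. Take $c$ small and $C_0,C_1$ large. By Lemmas 8 and 9 and Chebyshev's inequality, with probability at least $0.95$ all of them output $(1\pm\varepsilon/4)F_p$.

The smallest of these guesses is below $2\|f\|_p$, so it passes the test. The returned value therefore comes from this range and is accurate. Lemma 9 gives the stated costs, provided each stored number takes $O(L)$ bits.

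### 4.4 Precision

There are $2^{O(L)}$ uniform variables and $2^{O(L)}$ comparisons that could affect the run. Each compares a label with a label or cutoff, a coin with a possible rate, or two priorities. In each case, one side is proportional to a uniform variable that is independent of everything else in the comparison.

Hence, for a large constant $C$, the following hold except with probability $2^{-10L}$: every uniform variable exceeds $2^{-CL}$, and the two sides of every comparison differ by a factor greater than $1+2^{-CL}$.

On this event, $O(L)$-bit arithmetic makes the same decisions as exact arithmetic. Each $Z_G$ is built from positive numbers by sums, products, powers, minima and maxima, so it is computed within a factor $1\pm2^{-L}$. The selection argument has room for this error. The exceptional event adds at most $m2^{-10L}<1$ expected changes. This proves Theorem 1. ∎

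## 5. Proof of Theorem 3

Run Theorem 1 with constant accuracy to obtain $\hat G=(1\pm0.01)\|f\|_p$ with probability at least $0.9$. This costs $O(\Lambda n^{1-1/p}+n^{1-s/p}L^3)$ changes.

Separately, run the instances of Section 4.2 with pilots only. For a large constant $A$, round $\varepsilon/(A\ln(2/\varepsilon))$ down to a power of two $\eta$, and take $B=1/\eta$. Rescale $\hat G$ to this $B$.

There are no extra records, so the proof of Lemma 9 bounds the changes by $O(\Lambda W'+L)$. The space is $\tilde O(n^{1-s/p}\varepsilon^{-s})$.

At the end, use the smallest guess $G\ge1.02\hat G$. This choice is independent of the pilots, and $\|f\|_p\le G\le4\|f\|_p$. Put
$$\mu=\varepsilon\|f\|_p/T\ge(A/4)\ln(2/\varepsilon).$$
With probability at least $0.99$, this instance does not halt and deletes no safe record.

**(a)** Report the items with at least $0.75\,\varepsilon\hat G/T$ records. This threshold lies in $[0.74\mu,0.76\mu]$.

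There are at most $\varepsilon^{-p}$ heavy items. By Lemma 7(b) and the Chernoff bound, each has at least $0.76\mu$ safe occurrences, except with probability $e^{-\Omega(\mu)}$.

Now let $f_i=x_i\varepsilon\|f\|_p$ with $0<x_i\le1/2$. The number of records of $i$ is at most a binomial variable of mean $x_i\mu$. With $a=0.74$, item $i$ is reported with probability at most
$$\exp\big(-\mu\,[a\ln(a/x_i)-a+x_i]\big)\le x_i^{c'\mu}$$
for an absolute constant $c'>0$. Indeed, the bracket divided by $\ln(1/x_i)$ is continuous and positive on $(0,1/2]$, and tends to $a$ at $0$.

Since $\sum_ix_i^p\le\varepsilon^{-p}$, these probabilities sum to at most $\varepsilon^{-p}2^{p-c'\mu}$. For large $A$, the two kinds of error have total probability below $0.01$.

**(b)** Keep an accumulator for every item that currently has a record. It starts at $0$ and is erased when the item loses its last record. At a position with $N_t\ge1$, let
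$$\Delta_t=\lceil T/(L^2N_t)\rceil,$$
and add $\Delta_t$ to the accumulator of $a_t$ with probability $1/\Delta_t$. Output the accumulators, with $0$ for all other items.

For a valid guess, Lemma 7(c) bounds the expected number of additions by
$$L^2\|f\|_2^2/T^2\le L^2n^{1-s/p}\eta^{-2}.$$
Halt any instance that would exceed $100$ times this bound. This adds at most $0.01$ to the failure probability, and the additions cost $\tilde O(S)$ over all instances.

Condition on the pilot. Then $\hat f_i$ is an unbiased estimate of the length of some suffix of the occurrences of $i$. If no safe record is deleted, this suffix includes every occurrence after the first safe one. There are two sources of error.

*Omitted occurrences.* At most $(2/\varepsilon)^p$ items have $f_i>\mu T/2$. By Lemma 7(b), each has a safe position among its first $\lfloor\mu T/2\rfloor$ occurrences, except with probability $e^{2-\mu/2}$. So with probability at least $0.99$, every suffix omits at most $\mu T/2$ occurrences.

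*Sampling noise.* By Lemma 7(c), with probability at least $0.99$ we have $N_t\ge j/(4T)$ at every $j$-th occurrence with $j\ge32LT$. Each centered term of an accumulator has absolute value at most $T/L^2$ and variance $\Delta_t-1\le T/(L^2N_t)$. The total variance for an item is therefore at most
$$\frac T{L^2}(32LT+4LT)=\frac{36T^2}L.$$
By Bernstein's inequality, the noise exceeds $15T$ with probability at most $2e^{-2L}$. Take a union bound over the items.

The total error is at most $\mu T/2+15T\le\mu T=\varepsilon\|f\|_p$. ∎

## 6. Lower bounds

We build on the planted-block idea of [JWZ]. The *transcript* of a run consists of all the algorithm's coins and its sequence of states. It determines the output.

The inputs consistent with a given transcript form a product set over positions, because each transition constrains only one update. So **independent blocks of the input remain independent given the transcript**.

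We use the Kolmogorov–Rogozin inequality [R]. Let $\mathcal Q(V,\lambda)=\sup_x\Pr[x\le V\le x+\lambda]$. For independent real variables $V_b$ and any $\lambda>0$,
$$\mathcal Q\Big(\sum_bV_b,\lambda\Big)\le C\Big(\sum_b\big(1-\mathcal Q(V_b,\lambda)\big)\Big)^{-1/2},$$
where $C$ is an absolute constant.

### 6.1 Hardness with a known offset

**Lemma 10.** Let $n$ and $\varepsilon$ be as in Theorem 2. There is a distribution $\mathcal D$ on streams of a fixed length at most $2n$, with $\mathbb E\|f\|_p^p=O(n)$, that has the following property.

Let $g\ge0$ be a fixed vector with $\|g\|_p\le2n^{1/p}$. Suppose an algorithm outputs $(1\pm\varepsilon)F$, where $F=\|f+g\|_p^p$, with probability at least $2/3$ on every stream of that length. Then its expected number $Q$ of changes on $\mathcal D$ is $\Omega(W)$.

*Proof.* In both cases below, $A$ is a large constant, and $\varepsilon_0$ is chosen after $A$. We will have $\mathbb EF=O(n)$, so $F\le C_2n$ with probability at least $0.99$. The constant $C_2$ does not depend on $A$.

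**Case $1<p\le2$.** Put
$$h=\lceil(A\varepsilon^2n)^{1/p}\rceil,\qquad J=\lfloor n/h\rfloor,\qquad\gamma=h^{1-p}.$$
Since $h\ge A^{1/p}$, we may assume $\gamma\le1/2$.

The stream has $J$ independent blocks of length $h$, each with its own alphabet of $h$ symbols. With probability $\gamma$ a block is *planted* and repeats one uniform symbol $h$ times. Otherwise its symbols are i.i.d. uniform. A block contributes $O(h)+\gamma h^p=O(h)$ to $\mathbb E\|f\|_p^p$.

Let $V_b$ be the contribution of the alphabet of block $b$ to $F$. Let $\delta_b$ be the probability of a change during block $b$, given the transcript before the block and given that the block is unplanted. Then $\mathbb E\sum_b\delta_b\le2Q$.

Call $b$ *good* if all of the following hold:

- $\delta_b\le1/4$;
- no change occurs during the block;
- $\sum g_i^p\le2^{p+3}h$, summed over its alphabet.

Goodness is determined by the transcript. At most $J/4$ blocks fail the third condition. In expectation, at most $9Q$ fail one of the first two. Suppose $Q\le J/400$. Then with probability at least $0.91$, at least $J/2$ blocks are good.

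Fix a transcript and a good block. The conditional law of the block is its prior law, conditioned on leaving its starting state unchanged throughout. Let $\phi_t$ be the fraction of its alphabet that would change this state at position $t$. Then $\prod_t(1-\phi_t)=1-\delta_b\ge3/4$, so $\sum_t\phi_t\le\ln(4/3)<1/2$.

A planted block therefore causes no change with probability at least $1/2$, and it has $V_b\ge h^p$. An unplanted block has $\mathbb EV_b=O(h)$. For large $A$, it thus has $V_b\le h^p/2$ with probability at least $3/4$. It also causes no change with probability at least $3/4$. Hence, given the transcript,
$$\Pr[V_b\ge h^p]\ge\gamma/2,\qquad\Pr[V_b\le h^p/2]\ge1/4.$$
It follows that $1-\mathcal Q(V_b,h^p/3)\ge\gamma/2$.

Suppose at least $J/2$ blocks are good. Cover the interval of radius $C_2\varepsilon n$ around the output by intervals of length $h^p/3$. By Kolmogorov–Rogozin and $\gamma J\ge n/(2h^p)$, the conditional probability that $F$ lies in it is
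$$\lesssim\Big(1+\frac{\varepsilon n}{h^p}\Big)\sqrt{\frac{h^p}n}\lesssim\varepsilon\sqrt A+\frac1{\sqrt A}.$$
Our choice of constants makes this probability at most $0.1$. The algorithm then succeeds with probability at most $0.01+0.09+0.1$, a contradiction. So $Q>J/400=\Omega(n^{1-1/p}\varepsilon^{-2/p})$.

**Case $p>2$.** Put
$$H=\lceil n^{1/p}\rceil,\qquad h=\lceil A\varepsilon n^{1/p}\rceil,\qquad J=\lfloor n/h\rfloor.$$
Draw $x_1,\dots,x_n,y$ independently and uniformly from $[n]$. The stream is $x_1,\dots,x_n$ followed by $H$ copies of $y$. Clearly $\mathbb E\|f\|_p^p=O(n)$.

Fix $J$ disjoint blocks of length $h$ among the first $n$ positions. Form a second stream by overwriting a uniformly random block with copies of $y$, and let $F'$ be its value of $F$. Run the algorithm on both streams with the same coins.

Let $D$ be the set of positions $t\le n$ at which $x_t$ or $y$ would change the current state of the first run. Both symbols are uniform and independent of that state, so $\mathbb E|D|\le2Q$. The two runs agree if the chosen block misses $D$. So they differ with probability at most $2Q/J$.

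Deleting the block lowers $F$ by at most $\sum_tp(f_{x_t}+g_{x_t})^{p-1}$, summed over the block. This has expectation $O(h)$, because
$$\mathbb Ef_{x_t}^{p-1}\lesssim1+H^{p-1}/n\lesssim 1,\qquad \mathbb Eg_{x_t}^{p-1}\le2^{p-1}.$$
Inserting $h$ copies of $y$ then adds at least $hH^{p-1}$. So for large $n$, with probability at least $0.99$,
$$F'-F\ge hH^{p-1}/2\ge A\varepsilon n/2.$$
A common correct answer would require $F'-F\le4\varepsilon F$. This is impossible when $F\le C_2n$ and $A>8C_2$.

Both runs are correct with probability at least $1/3$. Hence $1/3\le0.02+2Q/J$, and $Q=\Omega(n^{1-1/p}/\varepsilon)$. ∎

### 6.2 Proof of Theorem 2

Let $\ell\le2n$ be the length of the streams in $\mathcal D$.

**Known length.** Begin with $m\bmod\ell$ fixed updates that use each item at most twice. Follow them by a stream from $\mathcal D$ with every update repeated $\lfloor m/\ell\rfloor$ times. Dividing all frequencies by the repetition factor gives the problem of Lemma 10. So $\Omega(W)$ changes are needed.

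**Unknown length.** Let $E$ be a large integer constant. Concatenate independent phases $j=0,1,\dots$, where phase $j$ is a stream from $\mathcal D$ with every update repeated $E^j$ times. There is room for $\Omega(\log(2+m/n))$ phases. Pad the end arbitrarily.

Let $g$ be the frequency vector before phase $j$, divided by $E^j$. Then
$$\mathbb E\|g\|_p\le O(n^{1/p})\sum_{i\ge1}E^{-i}\le n^{1/p}.$$
So $\|g\|_p\le2n^{1/p}$ with probability at least $1/2$.

Fix such a prefix. The algorithm must be correct if the stream ends with phase $j$. Lemma 10 therefore gives $\Omega(W)$ expected changes during that phase. Sum over the phases. ∎

### 6.3 Tightness for heavy hitters

**Proposition 11.** Let $Cn^{-1/p}\log n\le\varepsilon\le\varepsilon_0(p)$, with $C$ a large constant. The task in Theorem 3(a) requires $\Omega(W')$ expected changes, even with known length.

*Proof.* For a large constant $A$, put
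$$h=A\varepsilon n^{1/p},\qquad J=\lfloor n/h^p\rfloor,\qquad\ell=\lfloor n/J\rfloor,\qquad\rho=h/\ell\le1/2.$$
Use $J$ independent blocks of length $\ell$, with disjoint alphabets of size $\ell$. Fill each with i.i.d. uniform symbols. With probability $1/2$, *plant* the block: choose a uniform symbol $y$, and overwrite each position by $y$ independently with probability $\rho$.

We have $F_p\ge J\ell\ge n/2$, and $\mathbb EF_p=O(n)$ with a constant independent of $A$. By the Markov and Chernoff inequalities, the following both hold with probability at least $0.98$:

- every planted symbol has frequency at least $h/2\ge\varepsilon\|f\|_p$;
- every symbol of an unplanted block has frequency at most $\varepsilon\|f\|_p/2$.

A correct algorithm therefore identifies the set of planted blocks with probability at least $0.64$.

Given the transcript, let $e_b$ be the smaller of the two posterior probabilities for the type of block $b$. It depends only on the transcript through that block. Let $\bar e_b$ be its expectation given the transcript before the block.

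By conditional independence, the probability of identifying all types is at most $\mathbb E\prod_b(1-e_b)$. The product $\prod_b(1-e_b)/(1-\bar e_b)$ has expectation $1$. Hence
$$\mathbb E\prod_b(1-e_b)\le e^{-3}+\Pr\Big[\sum_b\bar e_b<3\Big].\tag{5}$$

Given the earlier transcript, let $w_b$ be the expected number of changes in block $b$ if it is unplanted. Couple the planted and unplanted versions, and define $D$ as in Lemma 10. Then $\mathbb E|D|\le2w_b$. By Jensen's inequality, the two runs agree with probability at least
$$\mathbb E(1-\rho)^{|D|}\ge e^{-4\rho w_b}.$$
If $P_0$ and $P_1$ are the laws of the block's states under the two types, then
$$\bar e_b=\tfrac12\sum_\tau\min\{P_0(\tau),P_1(\tau)\}\ge\tfrac12e^{-4\rho w_b}.$$

Let $Q$ be the expected total number of changes, so that $\mathbb E\sum_bw_b\le2Q$. With probability at least $0.9$, at least half the blocks have $w_b\le40Q/J$.

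If $Q\le n\ln J/(640h)$, each such block has $\bar e_b\ge J^{-1/2}/2$. Then $\sum_b\bar e_b\ge\sqrt J/4\ge3$ for small $\varepsilon_0$. So (5) is at most $0.15$, a contradiction. Therefore $Q=\Omega((n/h)\log J)=\Omega(W')$. ∎
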